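\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{reglemma}{Regularity Lemma}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\title{An Erd\H{o}s--Stone theorem for string graphs and induced minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how few intersections force a family of curves to contain $r$ large, mutually disjoint subfamilies. Let $r\geq 2$ and $n\geq 2r$. If at most $\frac{1-\epsilon}{4(r-1)}\cdot\frac{n^2}{2}$ pairs among $n$ curves in the plane intersect, then there are $r$ subfamilies of size $\Omega_\epsilon(n/r)$ such that curves from different subfamilies are disjoint. The constant $\frac{1}{4(r-1)}$ cannot be increased, even for convex sets. The proof uses the Four Color Theorem, and the statement in turn implies that planar graphs have independence ratio at least $\frac14$.

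More generally, we find the corresponding threshold, for every $r$, in every class of graphs closed under induced minors. For $r=2$ and graphs with no induced minor $H$, it equals $1/(\chi(\overline{H})-1)$.
\end{abstract}

\section{Introduction}

A \emph{string graph} has a finite family of curves in the plane as its vertex set, with an edge between two curves if they meet. Two sets of vertices in a graph are \emph{anticomplete} if they are disjoint and no edge joins them. For a graph $G$ on $n$ vertices, let $\rho(G)=2|E(G)|/n^2$ be its \emph{density}. Let $a_r(G)$ be the largest $s$ such that $G$ has $r$ pairwise anticomplete sets of size $s$.

By the Erd\H{o}s--Stone theorem, $a_r(G)$ tends to infinity with $n$ if $\rho(G)\leq\frac{1}{r-1}-\epsilon$. In general it grows only logarithmically, but sufficiently sparse geometric graphs satisfy $a_r(G)=\Omega(n)$. The problem is to find the density at which this stops being true.

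For $r=2$, the problem was studied by Fox, Pach and T\'oth \cite{FPT}. It was solved for $x$-monotone curves by Pach and Tomon \cite{PT19}, and for all curves by Tomon \cite{T19}.

\begin{theorem}[\cite{T19}]\label{thm:tomon}
String graphs with $n$ vertices and density at most $\frac14-\epsilon$ satisfy $a_2(G)=\Omega_\epsilon(n)$. The constant $\frac14$ is best possible.
\end{theorem}

The multipartite problem goes back to earlier work of Tomon \cite{T16}. The disjointness graph of convex sets, or of $x$-monotone curves, is a union of four comparability graphs \cite{LMPT}. For these objects, his theorem on such unions gives $a_r(G)=\Omega(n)$ below density $(2r-2)^{-4}$. Brada\v{c}, Liu, Wu and Xu \cite{BLWX} weakened the hypothesis of that theorem to a clique density condition, which yields the same edge density. For arbitrary curves, repeated use of separators (Theorem \ref{thm:sep} below) works up to density $c/r$, with a small constant $c$. Theorem \ref{thm:tomon} cannot be iterated, as the two sets it provides may be cliques. To our knowledge, the threshold was not known for any $r\geq3$, even for convex sets. We determine it for all $r$.

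\begin{theorem}\label{thm:main}
Let $0<\epsilon<1$, $r\geq 2$ and $n\geq 2r$.
\begin{enumerate}[(i)]
\item Every string graph $G$ with $n$ vertices and $\rho(G)\leq\frac{1-\epsilon}{4(r-1)}$ satisfies $a_r(G)\geq cn/r$, where $c>0$ depends only on $\epsilon$.
\item Some string graph $G$ with $n$ vertices and $\rho(G)\leq\frac{1}{4(r-1)}+\epsilon$ satisfies $a_r(G)=O(\frac{r}{\epsilon}\log n)$. It can be taken to be an intersection graph of convex sets in the plane.
\end{enumerate}
\end{theorem}

The order $n/r$ in (i) is clearly optimal. The factor $4$ comes from the Four Color Theorem \cite{AH}, through the fact that a planar graph on $k$ vertices has an independent set of size at least $k/4$. We shall see that (i) also implies this fact.

Theorem \ref{thm:main} is an instance of a general law. An \emph{induced minor} of a graph is obtained by deleting vertices and contracting edges. Call a class $\cG$ of graphs \emph{proper} if it is closed under induced minors, contains all complete graphs, and does not contain all graphs. String graphs form a proper class.

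An \emph{expansion} of a graph $F$ is a graph whose vertex set is partitioned into (possibly empty) cliques $X_i$, $i\in V(F)$, such that $X_i$ and $X_j$ are anticomplete whenever $i\neq j$ and $ij\notin E(F)$. The \emph{skeleton} $\cS(\cG)$ consists of the graphs $F$ all of whose expansions belong to $\cG$. Writing $\alpha$ for the independence number, let
$$\nu_r(\cG)=\max\{|V(F)|: F\in\cS(\cG),\ \alpha(F)<r\}.$$
This is a positive integer. Indeed, $K_1\in\cS(\cG)$. Also, if $\cG$ misses a graph on $h$ vertices, then no member of $\cS(\cG)$ contains $K_h$, so Ramsey's theorem applies.

\begin{theorem}\label{thm:general}
Let $\cG$ be a proper class, $r\geq2$, $\nu=\nu_r(\cG)$ and $0<\epsilon<1$. There is $\delta>0$ such that the following hold for all large $n$.
\begin{enumerate}[(i)]
\item Every $G\in\cG$ with $n$ vertices and $\rho(G)\leq\frac1\nu-\epsilon$ satisfies $a_r(G)\geq\delta n$.
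\item Some $G\in\cG$ with $n$ vertices and $\rho(G)\leq\frac1\nu+\epsilon$ satisfies $a_r(G)=O(\frac{\nu}{\epsilon}\log n)$.
\end{enumerate}
\end{theorem}

We say that $1/\nu_r(\cG)$ is the \emph{$r$-threshold} of $\cG$. For pairs, it has the form of the Erd\H{o}s--Stone--Simonovits formula.

\begin{corollary}\label{cor:H}
If $H$ is not a complete graph, then the class of graphs with no induced minor $H$ has $2$-threshold $1/(\chi(\overline H)-1)$.
\end{corollary}

For example, graphs with no induced path on $t\geq3$ vertices have $2$-threshold $1/(\lceil t/2\rceil-1)$. That this threshold is positive was proved by Bousquet, Lagoutte and Thomass\'e \cite{BLT}. For general $H$, positivity follows from a theorem of Chudnovsky, Scott, Seymour and Spirkl, which we use in our proof.

\begin{theorem}[\cite{CSSS}]\label{thm:csss}
For every graph $H$ there is $0<\zeta<1$ with the following property. If $G$ has $n\geq2$ vertices, maximum degree less than $\zeta n$, and no induced subgraph that is a subdivision of $H$, then $a_2(G)\geq\zeta n$.
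\end{theorem}

Our approach is the one Tomon \cite{T19} introduced for Theorem \ref{thm:tomon}. Its key idea is that a pair of parts in a regular partition can carry the edges of a forbidden induced subgraph even if its density is almost zero, provided that it contains no large anticomplete pair. This reduces the problem to a Tur\'an-type question about the weights $0,\frac12,1$, which he solved for five parts by a case analysis.

We add three ingredients. We record the pairs that can carry edges in a graph $F$. We embed enough to obtain every small expansion of $F$ as an induced minor. Finally, we solve the weighted problem for any number of parts, by combining the method of Motzkin and Straus \cite{MS} with a domination theorem of Favaron \cite{F85}. As a by-product, we also prove the conjecture from \cite{T19} on weak subdivisions of $K_t$.

Section \ref{sect:proof} contains the proofs of the results above. Section \ref{sect:remarks} gives further consequences and open problems.

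\subsection{Preliminaries and notation}

All graphs are finite and simple. We write $[k]=\{1,\dots,k\}$, and $N(v)$ for the neighborhood of a vertex $v$. For disjoint nonempty sets $A,B$, let $d(A,B)$ be the number of edges between them divided by $|A||B|$.

A \emph{region intersection graph} over a graph $\Gamma$ is the intersection graph of a family of nonempty connected vertex sets of $\Gamma$, called \emph{regions}; repetitions are allowed. String graphs are exactly the region intersection graphs over planar graphs \cite{KGK}.

The following separator theorem is needed only to make $c$ independent of $r$ in Theorem \ref{thm:main}. It was stated by Lee \cite{L17} for string graphs and by Korhonen and Lokshtanov \cite{KL} in general. Their proofs shared a gap, and a complete proof was given by Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak.

\begin{theorem}[\cite{DRSW}]\label{thm:sep}
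For every graph $H$ there is $C$ with the following property. Every graph $G$ with no induced minor $H$ has a set of at most $C\sqrt{|E(G)|}$ vertices whose removal leaves components of size at most $\frac23|V(G)|$.
\end{theorem}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}\label{sect:proof}

We begin by reducing both theorems to a statement about one kind of induced subgraph. In an expansion, call an edge between two different cliques a \emph{cross edge}. For a graph $F$ and a positive integer $m$, let $F^{[m]}$ be the expansion of $F$ in which
\begin{itemize}
\item there are exactly $m$ cross edges between $X_i$ and $X_j$ for each $ij\in E(F)$,
\item no two cross edges share a vertex,
\item each $X_i$ has exactly $m$ vertices that lie on no cross edge, called \emph{free} vertices.
\end{itemize}
These graphs test membership in the skeleton.

\begin{lemma}\label{lemma:test}
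For every proper class $\cG$ and every $k$ there is $m=m(\cG,k)$ with the following property. If $F$ has at most $k$ vertices and $F^{[m]}\in\cG$, then $F\in\cS(\cG)$.
\end{lemma}

\begin{proof}
Let $Y$ be an expansion of $F$, with cliques $Y_i$, that has at most $m$ vertices and at most $m$ edges. We show that $Y$ is an induced minor of $F^{[m]}$.

Give each $y\in Y_i$ its own free vertex of $X_i$. For each cross edge $yy'$ with $y\in Y_i$ and $y'\in Y_j$, take its own cross edge between $X_i$ and $X_j$. Give the end in $X_i$ to $y$, and the end in $X_j$ to $y'$. The vertices given to any $y$ form a clique. Contracting these cliques and deleting the unused vertices produces $Y$.

Now, for each of the finitely many $F\notin\cS(\cG)$ with at most $k$ vertices, fix an expansion $Y\notin\cG$. Any $m$ that bounds the numbers of vertices and edges of all these expansions works.
\end{proof}

Next, we identify the skeleton of string graphs. The lemma below is a variant of the observation, used in \cite{PT06,PRY,T19}, that weak subdivisions of $K_5$ are not string graphs.

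\begin{lemma}\label{lemma:rig}
Let $\cM$ be a minor-closed class that contains $K_1$ but not all graphs. Suppose that $\cM$ is closed under adding a new vertex joined to the two ends of an edge. Then the region intersection graphs over members of $\cM$ form a proper class with skeleton $\cM$. In particular, the skeleton of the string graphs is the class of planar graphs.
\end{lemma}

\begin{proof}
Replacing two intersecting regions by their union contracts an edge, so the class is closed under induced minors. It clearly contains all complete graphs.

Let $F\in\cM$, and let $Y$ be an expansion of $F$ with cliques $Y_i$. For each cross edge between $Y_i$ and $Y_j$, add to $F$ a new vertex joined to $i$ and $j$. The resulting graph is in $\cM$. Represent $y\in Y_i$ by the region consisting of $i$ and the new vertices of the cross edges at $y$. The intersection graph of these regions is $Y$, so $F$ is in the skeleton.

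Conversely, let $V(F)=[k]$ and suppose that $F^{[1]}$ is represented by regions $R(x)$ in some $\Gamma\in\cM$. Let $z_i$ be the free vertex of $X_i$. For $ij\in E(F)$, let $s_{ij}\in X_i$ and $s_{ji}\in X_j$ be the ends of the corresponding cross edge. If $i<j$, take a path inside $R(s_{ij})$ that starts in $R(z_i)$ and stops on first reaching $R(s_{ji})$. Let $P_{ij}$ be its vertex set without the last vertex. This set is nonempty, as $R(z_i)\cap R(s_{ji})=\emptyset$. Put $P_{ji}=R(s_{ji})$.

The sets $B_i=R(z_i)\cup\bigcup_{j:\,ij\in E(F)}P_{ij}$ are connected. They are pairwise disjoint, because the only regions of $X_i$ and $X_j$ that can meet are $R(s_{ij})$ and $R(s_{ji})$, and $P_{ij}\cap P_{ji}=\emptyset$. For $ij\in E(F)$, an edge of $\Gamma$ joins $P_{ij}$ to $P_{ji}$. Hence $F$ is a minor of $\Gamma$, and $F\in\cM$. This also shows that the class does not contain all graphs.
\end{proof}

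The main work is the proof of the following statement.

\begin{theorem}\label{thm:core}
For every graph $H$, positive integers $k,m,r$ and $\epsilon>0$, there are $\delta>0$ and $n_0$ with the following property. Let $G$ be a graph with $n\geq n_0$ vertices and no induced subdivision of $H$, and suppose that $(k-1)(\rho(G)+\epsilon)<1$. Then one of the following holds.
\begin{enumerate}[(A)]
\item $a_r(G)\geq\delta n$.
\item There are a graph $F$ on $[k]$ and disjoint sets $A_1,\dots,A_k\subset V(G)$, each of size at least $\delta n$, such that $A_i$ and $A_j$ are anticomplete for all distinct $i,j$ with $ij\notin E(F)$, and $G$ contains $F^{[m]}$ as an induced subgraph.
\end{enumerate}
\end{theorem}

The theorem applies to the members of a proper class $\cG$. Indeed, if $H\notin\cG$, then no member of $\cG$ contains an induced subdivision of $H$.

After recalling the Regularity Lemma in Section \ref{sect:reg}, we show in Section \ref{sect:embed} that (B) holds if $k$ parts of a regular partition satisfy certain density conditions. Section \ref{sect:light} provides the weighted Tur\'an theorem that finds such parts, and Section \ref{sect:core} combines the two. Theorems \ref{thm:general} and \ref{thm:main} are deduced in Sections \ref{sect:general} and \ref{sect:main}.

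\subsection{Regularity Lemma}\label{sect:reg}

A pair $(A,B)$ of disjoint vertex sets is \emph{$\lambda$-regular} if $|d(A',B')-d(A,B)|\leq\lambda$ whenever $A'\subset A$, $B'\subset B$, $|A'|\geq\lambda|A|$ and $|B'|\geq\lambda|B|$.

\begin{reglemma}[\cite{Sz}]
For every $0<\lambda<1$ there is $M_1$ with the following property. Every graph with $n\geq M_1$ vertices has disjoint vertex sets $V_1,\dots,V_M$ of equal size, with $1/\lambda\leq M\leq M_1$, such that they cover all but at most $\lambda n$ vertices, and all but at most $\lambda M^2$ of the pairs $(V_i,V_j)$ with $i<j$ are $\lambda$-regular.
\end{reglemma}

Let $(V_i,V_j)$ be a $\lambda$-regular pair with $|V_i|=|V_j|=L$, and let $U\subset V_j$. Call $v\in V_i$ \emph{heavy to $U$} if $|N(v)\cap U|>(d(V_i,V_j)+\lambda)|U|$. Applying the definition of regularity to the set of heavy vertices, we get
\begin{equation}\label{eq:heavy}
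\text{if $|U|\geq\lambda L$, then fewer than $\lambda L$ vertices of $V_i$ are heavy to $U$.}
\end{equation}

\subsection{Embedding}\label{sect:embed}

The next lemma adapts the embedding argument of \cite{T19}.

\begin{lemma}\label{lemma:embed}
For all positive integers $k,m$ and $0<\eta<1$, there are $\tau,\lambda_0>0$ such that the following holds for $0<\lambda\leq\lambda_0$. Let $V_1,\dots,V_k$ be disjoint sets of size $L$ in a graph $G$, and write $d_{ij}=d(V_i,V_j)$. Suppose that
\begin{enumerate}[(a)]
\item for distinct $i,j$, the pair $(V_i,V_j)$ is $\lambda$-regular and $d_{ij}\leq1-\eta$;
\item $d_{il}+d_{jl}\leq1-\eta$ for distinct $i,j,l$;
\item $\rho(G[U])\geq\eta$ whenever $U\subset V_i$ for some $i$ and $|U|\geq\lambda L$.
\end{enumerate}
Then there are a graph $F$ on $[k]$ and sets $A_i\subset V_i$ of size at least $\tau L$, such that $A_i$ and $A_j$ are anticomplete for all distinct $i,j$ with $ij\notin E(F)$, and $G$ contains $F^{[m]}$ as an induced subgraph.
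\end{lemma}

\begin{proof}
Set
$$\kappa=\frac{\eta^2}{4},\qquad \sigma=\kappa^{mk^2+1},\qquad \tau=\sigma^k,\qquad \omega=\sigma\tau,\qquad \lambda_0=\frac{\eta\omega^2}{32k}.$$

We first define $F$. Start with $F=K_k$ and $A_i=V_i$. Suppose that for some $ij\in E(F)$ there are anticomplete sets $A_i'\subset A_i$ and $A_j'\subset A_j$ with $|A_i'|\geq\sigma|A_i|$ and $|A_j'|\geq\sigma|A_j|$. Then replace $A_i,A_j$ by $A_i',A_j'$, and delete $ij$ from $F$. Repeat this as long as possible. Each set is replaced fewer than $k$ times, so at the end $|A_i|\geq\tau L$. The non-edges of $F$ correspond to anticomplete pairs. For each $ij\in E(F)$, we have that
\begin{equation}\label{eq:full}
\text{any $W\subset A_i$ and $W'\subset A_j$ with $|W|\geq\sigma|A_i|$, $|W'|\geq\sigma|A_j|$ are joined by an edge.}
\end{equation}

We now embed $F^{[m]}$ in $mk+m|E(F)|\leq mk^2$ steps. Each step embeds either one free vertex or the two ends of one cross edge. Let $Z_i\subset A_i$ be the set of images of the vertices of $X_i$ embedded so far. We maintain sets $U_i\subset A_i$, initially $U_i=A_i$, such that after $t$ steps
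\begin{itemize}
\item $|U_i|\geq\kappa^t|A_i|$,
\item each vertex of $Z_i$ is adjacent to all of $U_i$, and to no vertex of $U_l$ for $l\neq i$.
\end{itemize}
By the second property, a vertex chosen from $U_i$ is new and has the correct adjacencies to all vertices embedded in earlier steps. It remains to show that the next step can be performed.

Note that $\frac\eta4|U_i|\geq\kappa|U_i|\geq\sigma|A_i|\geq\omega L\geq k\lambda L$. Let $W_i$ be the set of vertices of $U_i$ that have at least $\frac\eta2|U_i|$ neighbors in $U_i$ and are not heavy to any $U_l$ with $l\neq i$. By (c), the degrees in $G[U_i]$ sum to at least $\eta|U_i|^2$, so at least $\frac\eta2|U_i|$ vertices satisfy the first requirement. By (\ref{eq:heavy}), at most $k\lambda L$ vertices violate the second. Therefore,
\begin{equation}\label{eq:W}
|W_i|\geq\frac\eta4|U_i|\geq\sigma|A_i|\geq\omega L.
\end{equation}

To embed a free vertex of $X_i$, choose any $a\in W_i$. Replace $U_i$ by $U_i\cap N(a)$, and $U_l$ by $U_l\setminus N(a)$ for $l\neq i$. The first set keeps a fraction at least $\eta/2$ of its vertices. By (a), each of the others keeps a fraction at least $\eta-\lambda$. Both numbers are at least $\kappa$.

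To embed a cross edge belonging to $ij\in E(F)$, we find an edge $ab$ with $a\in W_i$ and $b\in W_j$ such that
\begin{equation}\label{eq:goal}
|(U_i\cap N(a))\setminus N(b)|\geq\kappa|U_i|\quad\text{and}\quad|(U_j\cap N(b))\setminus N(a)|\geq\kappa|U_j|.
\end{equation}

\begin{description}
\item[Case 1.] $d_{ij}\leq\eta/8$.

By (\ref{eq:full}) and (\ref{eq:W}), there is an edge $ab$ with $a\in W_i$ and $b\in W_j$. As $b$ is not heavy to $U_i$, it has at most $(\frac\eta8+\lambda)|U_i|\leq\frac\eta4|U_i|$ neighbors there, while $a$ has at least $\frac\eta2|U_i|$. This gives the first inequality in (\ref{eq:goal}), and the second follows by symmetry.

\item[Case 2.] $d_{ij}>\eta/8$.

By regularity and (\ref{eq:W}), the number of edges between $W_i$ and $W_j$ is at least $\frac{\eta}{16}\omega^2L^2\geq2\lambda L^2$. For $a\in W_i$ we have $|U_i\cap N(a)|\geq\lambda L$, so fewer than $\lambda L$ vertices $b\in W_j$ are heavy to $U_i\cap N(a)$. The same holds with $i$ and $j$ exchanged. Hence there is an edge $ab$ with $a\in W_i$ and $b\in W_j$ such that $b$ is not heavy to $U_i\cap N(a)$, and $a$ is not heavy to $U_j\cap N(b)$. By (a),
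$$|(U_i\cap N(a))\setminus N(b)|\geq(\eta-\lambda)|U_i\cap N(a)|\geq\frac{\eta^2}{4}|U_i|,$$
and symmetrically for $j$. So (\ref{eq:goal}) holds.
\end{description}

In both cases, embed the cross edge as $ab$, and replace $U_i$ and $U_j$ by the two sets in (\ref{eq:goal}). For $l\neq i,j$, replace $U_l$ by $U_l\setminus(N(a)\cup N(b))$. Neither $a$ nor $b$ is heavy to $U_l$, so by (b) this set keeps a fraction at least
$$1-d_{il}-d_{jl}-2\lambda\geq\eta-2\lambda\geq\kappa$$
of its vertices. Both properties are preserved, which completes the step.
\end{proof}

\subsection{Finding a light set}\label{sect:light}

A \emph{weighting} of $[M]$ is a symmetric $M\times M$ matrix $w$ with entries in $[0,1]$ and all diagonal entries equal to $1$. Its \emph{mean} is $M^{-2}\sum_{i,j}w_{ij}$. Call $S\subset[M]$ \emph{light} if $w_{ij}<1$ for all distinct $i,j\in S$, and $w_{il}+w_{jl}<1$ for all distinct $i,j,l\in S$.

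\begin{lemma}\label{lemma:light}
A weighting with mean $\mu$ has a light set of size at least $1/\mu$.
\end{lemma}

For entries in $\{0,1\}$, this is Tur\'an's theorem. For the general case we need an instance of Favaron's theorem on $k$-dependent $k$-dominating sets. We include its short proof.

\begin{lemma}[\cite{F85}]\label{lemma:favaron}
Every graph $Q$ has a vertex set $S$ such that $Q[S]$ has maximum degree at most $1$, and every vertex outside $S$ has at least two neighbors in $S$.
\end{lemma}

\begin{proof}
Among the sets $S$ inducing maximum degree at most $1$, choose one that maximizes $2|S|-|E(Q[S])|$. Suppose that $u\notin S$ has at most one neighbor in $S$. If it has none, or if its neighbor is isolated in $Q[S]$, add $u$ to $S$. Otherwise, exchange its neighbor for $u$. The maximum degree remains at most $1$ and the maximized quantity increases, a contradiction.
\end{proof}

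\begin{proof}[Proof of Lemma \ref{lemma:light}]
For $0<\theta<\frac12$, define a weighting $w'$ by
$$w'_{ij}=\begin{cases}0&\text{if }w_{ij}<\theta,\\ \frac12&\text{if }\theta\leq w_{ij}\leq1-\theta,\\ 1&\text{if }w_{ij}>1-\theta.\end{cases}$$
If $\theta$ is uniformly random in $(0,\frac12)$, then $w'_{ij}$ has expectation $w_{ij}$. Fix $\theta$ such that $w'$ has mean at most $\mu$.

Let $g$ be the minimum of $q(x)=x^{\top}w'x$ over the vectors $x\geq0$ with $\sum_ix_i=1$. The uniform vector shows that $g\leq\mu$. Choose a minimizer $x$ whose support $T$ is as small as possible. For distinct $i,j\in T$ and $-x_i\leq t\leq x_j$, the vector $x+t(e_i-e_j)$ is feasible, and
$$q(x+t(e_i-e_j))=g+2t\big((w'x)_i-(w'x)_j\big)+2t^2(1-w'_{ij}).$$
The linear term must vanish. So $(w'x)_i$ is constant on $T$, and this constant is $\sum_ix_i(w'x)_i=g$. Moreover, $w'_{ij}\neq1$, since otherwise $t=x_j$ gives a minimizer with smaller support.

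Let $Q$ be the graph on $T$ whose edges are the pairs with $w'_{ij}=\frac12$, and let $S\subset T$ be given by Lemma \ref{lemma:favaron}. For every $j\in T$ we have $\sum_{i\in S}w'_{ij}\geq1$. This follows from the diagonal entry if $j\in S$, and from the two neighbors of $j$ otherwise. Hence
$$|S|\,g=\sum_{i\in S}(w'x)_i=\sum_{j\in T}x_j\sum_{i\in S}w'_{ij}\geq1,$$
so $|S|\geq1/\mu$.

Finally, $w_{ij}\leq1-\theta$ for all distinct $i,j\in S$. For distinct $i,j,l\in S$, at least one of $il$ and $jl$ is not an edge of $Q$, so its weight in $w$ is less than $\theta$. Thus $w_{il}+w_{jl}<1$, and $S$ is light.
\end{proof}

\subsection{Proof of Theorem \ref{thm:core}}\label{sect:core}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $\zeta$ be given by Theorem \ref{thm:csss}, and put $\eta=\min\{\epsilon/2,\zeta^r/4\}$. Let $\tau,\lambda_0$ be given by Lemma \ref{lemma:embed}, and put $\lambda=\min\{\lambda_0,\epsilon/12,1/5\}$. Apply the Regularity Lemma to obtain $V_1,\dots,V_M$, of common size $L\geq(1-\lambda)n/M\geq n/(2M_1)$. We show that $\delta=\min\{\tau,\lambda\zeta^r/2\}/(2M_1)$ works for large $n$.

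\begin{description}
\item[Case 1.] Some $U\subset V(G)$ with $|U|\geq\lambda L$ satisfies $\rho(G[U])<\eta$.

Let $B_0$ be the set of vertices of degree at most $2\eta|U|$ in $G[U]$. Then $|B_0|\geq|U|/2$, and $G[B_0]$ has maximum degree at most $4\eta|B_0|\leq\zeta^r|B_0|$.

Suppose that $1\leq s\leq r-1$ and that $B_{s-1}\subset B_0$ has size at least $\zeta^{s-1}|B_0|$. Then $G[B_{s-1}]$ has maximum degree less than $\zeta|B_{s-1}|$, and $|B_{s-1}|\geq2$ as $n$ is large. By Theorem \ref{thm:csss}, $B_{s-1}$ contains anticomplete sets $B_s$ and $B_s'$ of size at least $\zeta^s|B_0|$. The sets $B'_1,\dots,B'_{r-1},B_{r-1}$ obtained in this way give (A).

\item[Case 2.] There is no such $U$.

Define a weighting $w$ of $[M]$ as follows. If $i\neq j$ and $(V_i,V_j)$ is $\lambda$-regular, let $w_{ij}=\min\{1,d(V_i,V_j)+\eta\}$. Otherwise, let $w_{ij}=1$. We have $L^2\sum_{i\neq j}d(V_i,V_j)\leq\rho(G)n^2$, and $(1-\lambda)^{-2}\leq1+3\lambda$. So the mean of $w$ is at most
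$$\frac{\rho(G)}{(1-\lambda)^2}+\eta+2\lambda+\frac1M\leq\rho(G)+\eta+6\lambda\leq\rho(G)+\epsilon.$$
By Lemma \ref{lemma:light}, there is a light set with more than $k-1$ elements. Take $k$ of them. Any two correspond to a regular pair with $w_{ij}=d(V_i,V_j)+\eta$. Hence these $k$ parts satisfy (a) and (b) of Lemma \ref{lemma:embed}, while (c) holds by the assumption of this case. The lemma gives (B).\qedhere
\end{description}
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{sect:general}

The examples extend the random construction of Pach and Tomon \cite{PT19}, which is the case $F=K_4$ of the following lemma.

\begin{lemma}\label{lemma:example}
Let $F$ be a graph on $k$ vertices with $\alpha(F)<r$. Let $0<\epsilon<1$, $n\geq2$ and $s=\lceil\frac{12}{\epsilon}\ln n\rceil$. Then $F$ has an expansion $G$ on $n$ vertices such that $\rho(G)\leq\frac1k+\epsilon$ and $a_r(G)<ks$. Moreover, for each $ij\in E(F)$, any $s$ vertices of $X_i$ and any $s$ vertices of $X_j$ are joined by an edge.
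\end{lemma}

\begin{proof}
Split $n$ vertices into $k$ cliques of size at most $\lceil n/k\rceil$. They contribute at most $1/k$ to the density. Include each permitted cross edge independently with probability $p=\epsilon/4$. By Markov's inequality, the cross edges contribute more than $\epsilon$ with probability at most $\frac14$. The last assertion of the lemma fails with probability at most $n^{2s}e^{-ps^2}\leq n^{-s}\leq\frac12$. Fix an outcome that avoids both events.

Suppose that there are $r$ pairwise anticomplete sets of size $ks$. Each of them has $s$ vertices in a single clique. These $r$ cliques are distinct, and their indices are pairwise nonadjacent in $F$. This contradicts $\alpha(F)<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For (i), apply Theorem \ref{thm:core} with some $H\notin\cG$, with $k=\nu+1$ and $m=m(\cG,k)$, and with $\epsilon/2$ in place of $\epsilon$. In case (A) we are done. In case (B), Lemma \ref{lemma:test} gives $F\in\cS(\cG)$. As $F$ has $\nu+1$ vertices, it has an independent set of size $r$, and the corresponding sets $A_i$ are pairwise anticomplete.

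For (ii), apply Lemma \ref{lemma:example} to a graph $F$ attaining $\nu_r(\cG)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
The expansions of $K_t$ are the graphs that can be partitioned into at most $t$ cliques. This property is preserved by deleting a vertex. It is also preserved by contracting an edge $uv$, since the new vertex can replace $u$ in its clique. Hence $K_t$ is in the skeleton if and only if $H$ is not an expansion of $K_t$, that is, if and only if $t<\chi(\overline H)$. Thus $\nu_2=\chi(\overline H)-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sect:main}

For fixed $r$, Theorem \ref{thm:general} already gives the threshold of string graphs, since $\nu_r=4(r-1)$ by Lemma \ref{lemma:rig} and the Four Color Theorem. To obtain the correct dependence on $r$, we prove a version that applies to all average degrees. Let $\iota(\cG)\leq1$ be the infimum of $\alpha(F)/|V(F)|$ over the graphs $F\in\cS(\cG)$ with at least one vertex.

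\begin{theorem}\label{thm:sparse}
For every proper class $\cG$ and $0<\epsilon<1$ there is $c>0$ with the following property. Let $1\leq D\leq n$, and let $G\in\cG$ have $n$ vertices and average degree at most $D-1$. Then $G$ contains at least $(1-\epsilon)\,\iota(\cG)\,n/D$ pairwise anticomplete sets, each of size at least $cD$.
\end{theorem}

\begin{proof}
Fix $H\notin\cG$, and let $C$ be given by Theorem \ref{thm:sep}. Put
$$\gamma=\frac\epsilon3,\qquad K=\max\left\{1,\Big(\frac{6C}{\gamma}\Big)^2\right\},\qquad \epsilon'=\frac{\gamma}{2K},\qquad k^*=\Big\lceil\frac1{\epsilon'}\Big\rceil.$$
Choose $\delta,n_0$ that satisfy Theorem \ref{thm:core} for all $k\leq k^*$, with $r=k^*$, $m=m(\cG,k^*)$ and $\epsilon'$ in place of $\epsilon$. Let $c=\min\{\delta/2,1/(2n_0)\}$. If $D<2n_0$, then single vertices are large enough, and Tur\'an's theorem gives an independent set of size at least $n/D$. So assume that $D\geq2n_0$.

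We first split $G$ in the standard way. As long as some component has more than $KD$ vertices, delete from it the set given by Theorem \ref{thm:sep}. Say that a component split in this process has \emph{level} $j\geq0$ if its size lies in $(KD(\frac32)^j,KD(\frac32)^{j+1}]$. Components of the same level are disjoint. So there are at most $(\frac23)^jn/(KD)$ of level $j$, and they have at most $Dn$ edges in total. By the Cauchy--Schwarz inequality, the number of deleted vertices is at most
$$\sum_{j\geq0}C\sqrt{\Big(\frac23\Big)^j\frac{n}{KD}\cdot Dn}\leq\frac{6Cn}{\sqrt K}\leq\gamma n.$$
At least $D/2$ vertices remain. Merging the remaining components greedily, we partition these vertices into pairwise anticomplete sets $Y_1,\dots,Y_p$ whose sizes $n_i$ satisfy $D/2\leq n_i\leq2KD$.

Let $d_i$ be the average degree of $G[Y_i]$, so its density is $d_i/n_i$. Set
$$k_i=\left\lceil\frac{1}{d_i/n_i+\epsilon'}\right\rceil,\qquad\text{so that}\qquad\frac{n_i}{d_i+\gamma D}\leq k_i\leq k^*.$$
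Theorem \ref{thm:core} applies to $G[Y_i]$ with $k=k_i$. In case (A), we get $k^*$ pairwise anticomplete sets. In case (B), we have $F\in\cS(\cG)$ by Lemma \ref{lemma:test}, and we get $\alpha(F)$ such sets. Either way, $Y_i$ contains at least $\iota(\cG)k_i$ pairwise anticomplete sets of size at least $\delta n_i\geq cD$. Finally, $\sum_in_id_i\leq Dn$, so the Cauchy--Schwarz inequality gives
$$\sum_{i=1}^pk_i\geq\frac{(\sum_in_i)^2}{\sum_in_i(d_i+\gamma D)}\geq\frac{(1-\gamma)^2}{1+\gamma}\cdot\frac nD\geq(1-\epsilon)\frac nD.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The average degree $d$ of $G$ is at most $\frac{(1-\epsilon)n}{4(r-1)}$. Suppose first that $n<8r/\epsilon$. As $(r-1)(d+1)\leq\frac n4+\frac n2<n$, Tur\'an's theorem gives an independent set of size $r$. So $a_r(G)\geq1\geq\frac{\epsilon n}{8r}$.

Otherwise, let $D=\frac{(1-\epsilon/2)n}{4(r-1)}$. Then $d+1\leq D\leq n$. By Lemma \ref{lemma:rig} and the Four Color Theorem, string graphs have $\iota\geq\frac14$. Theorem \ref{thm:sparse}, applied with $\epsilon/3$, gives at least
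$$\Big(1-\frac\epsilon3\Big)\frac{n}{4D}=\frac{1-\epsilon/3}{1-\epsilon/2}\,(r-1)>r-1$$
pairwise anticomplete sets. Each has size $\Omega_\epsilon(D)=\Omega_\epsilon(n/r)$.

(ii) Apply Lemma \ref{lemma:example} to the disjoint union of $r-1$ copies of $K_4$. The result is a string graph by Lemma \ref{lemma:rig}. It is a disjoint union of graphs that can be partitioned into four cliques. Every such graph is an intersection graph of convex sets in the plane \cite{PT06,PRY}, and the representations can be placed far apart.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

Theorem \ref{thm:main} implies the consequence of the Four Color Theorem that was used to prove it. Let $F$ be planar and let $r=\alpha(F)+1$. Lemmas \ref{lemma:rig} and \ref{lemma:example} give string graphs of density at most $1/|V(F)|+\epsilon$ with $a_r=O_{F,\epsilon}(\log n)$, for every $\epsilon>0$. So part (i) forces $|V(F)|\leq4\alpha(F)$.

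The theorem also extends to an arbitrary pattern $J$ with $r=\chi(J)\geq2$. If $G$ is a string graph of density at most $\frac{1}{4(r-1)}-\epsilon$, then $\overline G$ contains a blow-up of $J$ with classes of linear size. The examples in part (ii) show that this is sharp. In the complement of such an example, each class of a large blow-up of $J$ has $s$ vertices in a single clique. Assigning to the class the copy of $K_4$ containing that clique would properly color $J$ with $r-1$ colors.

Lemma \ref{lemma:rig} gives the thresholds for other hosts as well. For region intersection graphs over graphs embeddable in a fixed surface, $\nu_r$ is the largest order of a graph on that surface with independence number less than $r$. On the torus, for instance, the $2$-threshold is $\frac17$. For $K_t$-minor-free hosts with $t\geq4$, the $r$-threshold equals $\frac{1}{(t-1)(r-1)}$ for all $r$ if and only if every $K_t$-minor-free graph $F$ has $\alpha(F)\geq|V(F)|/(t-1)$. For $t\leq6$, this follows from the corresponding cases of Hadwiger's conjecture \cite{RST}.

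A \emph{weak subdivision} of $K_t$ is obtained by subdividing every edge at least once, and then adding any edges between subdividing vertices that belong to distinct edges with a common end. The following statement was conjectured by Tomon \cite{T19}, who proved it for $t=5$ and showed that it holds for all $t$ at half the density.

\begin{corollary}
Let $t\geq3$ and $\epsilon>0$. If $G$ has $n\geq2$ vertices, $\rho(G)\leq\frac1{t-1}-\epsilon$, and no induced weak subdivision of $K_t$, then $a_2(G)=\Omega_{t,\epsilon}(n)$.
\end{corollary}

\begin{proof}
As $G$ is not complete, we may assume that $n$ is large. Apply Theorem \ref{thm:core} with $k=t$, $m=1$, $r=2$ and $\epsilon/2$, where $H$ is $K_t$ with every edge subdivided once. In case (A) we are done. The graph $K_t^{[1]}$ is a weak subdivision of $K_t$, so in case (B) the graph $F$ has a non-edge, which gives the required pair.
\end{proof}

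We leave two questions open. First, the constant $c$ in Theorem \ref{thm:main} comes from the Regularity Lemma. Can it be taken polynomial in $\epsilon$, uniformly in $r$? Second, in the spirit of \cite{BLWX}, one may try to replace edge density by a count of independent sets. Does every string graph with $\Omega(n^{4r-3})$ independent sets of size $4r-3$ satisfy $a_r(G)=\Omega(n)$?

\end{document}
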